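\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\haus}{\mathcal{H}^{n-1}}
\newcommand{\tor}{\mathcal{T}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of the rigidity of variational worn stones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crasta and Fragal\`a proved that a convex body with centroid at the origin is a ball if the cone measure associated with its torsional rigidity, first Dirichlet eigenvalue, or Newtonian capacity is uniform on the sphere. We give a short proof which applies directly to arbitrary convex bodies and makes no use of curvature. It consists in testing the measure against the inverse square of the support function, and expanding a square. The same estimate shows that global symmetric solutions of the erosion flows for torsion and eigenvalue become spherical.
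\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the theorem of Crasta and Fragal\`a \cite{CF} which identifies the final shape of a variational worn stone.

In Firey's model \cite{Firey}, a convex stone is eroded at a rate proportional to its Gaussian curvature. A body $K\subset\R^n$ which keeps its shape during this process has a uniform cone volume measure $h_KS_K$, where $h_K$ is the support function and $S_K$ the surface area measure. That such a body is a ball was shown by Firey under central symmetry, by Andrews \cite{Andrews} in $\R^3$, by Guan and Ni \cite{GN} when the centroid is at the origin, and by Brendle, Choi and Daskalopoulos \cite{BCD} for all smooth strictly convex bodies.

In \cite{CF} the role of volume is taken by an energy $F$, which can be the torsional rigidity $\tor$, the first Dirichlet eigenvalue $\lambda_1$, or the Newtonian capacity. Boundary area is then weighted by $|\nabla u|^2$, where $u$ solves the relevant elliptic problem, and $h_KS_K$ becomes a \emph{cone variational measure} $\tau_K$. The central result of that paper is that, for a convex body with centroid at the origin and a constant $c>0$,
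\begin{equation}\label{f:main}
\tau_K=c\,\haus \ \text{ on }\Sph\qquad\Longrightarrow\qquad K\text{ is a ball}.
\end{equation}

The original proof has two stages. For smooth bodies, the hypothesis becomes the boundary condition $|\nabla u|^2\,x\cdot\nu=c\,G$, with $\nu$ the outer normal and $G$ the Gaussian curvature. The constant $c$ is bounded on one side by the classical isoperimetric inequality for $F$. It is bounded on the other side either by the isoperimetric inequality for the $2$-affine surface area, or by an inequality of Bucur, Fragal\`a and Lamboley \cite{BFL} together with the Blaschke--Santal\'o inequality. For general bodies, one shows that $K$ has a positive curvature function, and recovers the boundary condition almost everywhere through Hug's results on curvature measures \cite{Hug0,Hug12}.

For origin-symmetric bodies and $F\in\{\tor,\lambda_1\}$, the implication \eqref{f:main} is now also a special case of a uniqueness theorem of Liu, Lu and Sun \cite{LLS}, which rests on the recently announced proof of the logarithmic Brunn--Minkowski conjecture \cite{OAI}. The analogous uniqueness theorem for capacity is false \cite{CF2}. We know of no earlier proof of the full statement other than the one in \cite{CF}.

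In Theorem~\ref{t:main} we prove \eqref{f:main} in a single stage, for all three energies and without smoothness assumptions. For torsion, after scaling $K$ to the volume of the unit ball $B$, the whole argument is the chain
\[
0\le\int_{\partial K}\frac{\big(|\nabla u|-\frac1n\,x\cdot\nu\big)^2}{x\cdot\nu}
=\int_{\Sph}\frac{d\tau_K}{h_K^{2}}-(n+2)\tor(B)
\le(n+2)\big(\tor(K)-\tor(B)\big)\le0 .
\]
The equality is the divergence theorem. The next step is the Blaschke--Santal\'o inequality, since $\tau_K$ is uniform with mass $(n+2)\tor(K)$. The last step is the Saint-Venant inequality. Capacity is handled by another square of the same kind. The eigenvalue needs in addition the convexity of $\lambda_1$ under Minkowski addition.

In this way curvature functions, Hug's theory and affine surface areas drop out of all three cases, as does the computation with Bessel functions made in \cite{CF}. For torsion and capacity, no Brunn--Minkowski inequality for the energy is involved.

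The idea of playing the Blaschke--Santal\'o inequality against the isoperimetric inequality for $F$ belongs to \cite{CF}. Our treatment of $\lambda_1$ is a streamlined form of theirs, with \eqref{f:tangent} below serving as a linear version of the inequality from \cite{BFL}. Our squares for torsion and capacity can be seen as a shortcut through their affine argument, since the $2$-affine isoperimetric inequality itself follows from the Blaschke--Santal\'o and H\"older inequalities (see \cite{Lutwak}). Estimating boundary integrals with the weight $x\cdot\nu$ by means of Rellich's identity is also an old technique, see \cite{PW}. What we add is the observation that the analytic part of the problem reduces to one inequality, Proposition~\ref{p:key}, which holds for every convex body and is proved without using the equation. For this reason no regularity has to be extracted from the equation.

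That inequality also applies to a stone which is still evolving. In Theorem~\ref{t:flow} we use it to recover the asymptotic roundness obtained in \cite{CF}, without passing to the limit in the evolution equation. The existence of the flow is a hypothesis of that theorem, see Remark~\ref{r:existence}.

\medskip
{\bf Outline of the paper.} Section~\ref{sec:prel} recalls the definitions and the standard integral formulas. The rigidity theorem is proved in Section~\ref{sec:rigidity}, and the flows are treated in Section~\ref{sec:flow}. Section~\ref{sec:final} records two by-products of the proof.

\section{Cone variational measures and integral identities}\label{sec:prel}

For $n\ge2$, we write $\Kn$ for the family of compact convex subsets of $\R^n$ having the origin as an interior point. The closed unit ball is $B$, and $\omega_n=|B|$ is its volume. If $K\in\Kn$, its support function $h=h_K$ is continuous and positive on $\Sph$. The outer unit normal $\nu$ exists $\haus$-a.e.\ on $\partial K$, and $h(\nu(x))=x\cdot\nu(x)$. Integrals over $\partial K$ or $\Sph$ in which no measure is indicated are taken with respect to $\haus$.

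The energy $F$, its state function $u$ and its degree of homogeneity $\alpha$ are one of the following.
\begin{itemize}
\item[--] \emph{Torsion}, $\alpha=n+2$. Here $-\Delta u=1$ in $\operatorname{int}K$, $u=0$ on $\partial K$, and $\tor(K)=\int_Ku\,dx$.
\item[--] \emph{First eigenvalue}, $\alpha=-2$. Here $-\Delta u=\lambda_1(K)u$ and $u>0$ in $\operatorname{int}K$, $u=0$ on $\partial K$, and $\int_Ku^2\,dx=1$.
\item[--] \emph{Capacity} (only for $n\ge3$), $\alpha=n-2$. Here $u$ is harmonic outside $K$, equals $1$ on $\partial K$ and vanishes at infinity. The number $\capa(K)=\int_{\R^n\setminus K}|\nabla u|^2dx$ is also the flux of $-\nabla u$ through any large sphere.
\end{itemize}
Each energy is homogeneous and monotone under inclusion, hence continuous on $\Kn$ in the Hausdorff metric. The radial solutions $(1-|x|^2)/(2n)$ and $|x|^{2-n}$ give
\begin{equation}\label{f:ball}
(n+2)\tor(B)=\frac{\omega_n}{n},\qquad \capa(B)=n(n-2)\omega_n .
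\end{equation}

By Dahlberg's theorem \cite{Dahlberg}, $\nabla u$ has a non-tangential limit at almost every point of $\partial K$, and its non-tangential maximal function belongs to $L^2(\partial K)$. See \cite{JK}, and \cite[Section~2]{CoFi}, \cite[Section~7]{Je2}, \cite[Section~1]{Je1} for the three problems. One can therefore define finite measures $\mu_K$ and $\tau_K$ on $\Sph$ by
\begin{equation}\label{f:def}
\int_{\Sph}\varphi\,d\mu_K=\int_{\partial K}\varphi(\nu)\,|\nabla u|^2\quad\forall\varphi\in C(\Sph),
\qquad \tau_K=h_K\,\mu_K .
\end{equation}
We use the single symbol $\tau_K$ for the three cone variational measures of \cite{CF}. They scale according to $\tau_{sK}=s^\alpha\tau_K$. Their mass is given by the Rellich--Pohozaev identity
\begin{equation}\label{f:mass}
\int_{\Sph}h\,d\mu_K=|\alpha|\,F(K),
\end{equation}
valid for all $K\in\Kn$, see \cite[Theorem~3.1]{CoFi}, \cite[Section~7]{Je2}, \cite[Proposition~1.5]{Je1}.

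The divergence theorem yields
\begin{equation}\label{f:flux}
\int_{\partial K}x\cdot\nu=n|K|,\qquad
\int_{\partial K}|\nabla u|=
\begin{cases}|K|&\text{for torsion},\\ \capa(K)&\text{for capacity}.\end{cases}
\end{equation}
To justify the second formula for a non-smooth body, note that the flux
$-s^{n-1}\int_{\partial K}\nabla u(sx)\cdot\nu(x)$ through $\partial(sK)$ equals $s^n|K|$ for torsion ($s<1$) and $\capa(K)$ for capacity ($s>1$). Radial approach is uniformly non-tangential, because $0\in\operatorname{int}K$, so we may let $s\to1$ by dominated convergence. Finally $\nabla u=-|\nabla u|\nu$ a.e.\ on $\partial K$, since $u$ attains its minimum (for torsion) or its maximum (for capacity) at every boundary point.

For the eigenvalue, and for the flows, we also use Hadamard's formula. Let $F\in\{\tor,\lambda_1\}$ and $K,K_s\in\Kn$. If $(h_{K_s}-h_K)/s\to\psi$ uniformly on $\Sph$ as $s\to0$ from either side, then
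\begin{equation}\label{f:hadamard}
\frac{F(K_s)-F(K)}{s}\longrightarrow\sign(\alpha)\int_{\Sph}\psi\,d\mu_K .
\end{equation}
In \cite[Theorem~4.1 and Corollary~4.2]{CoFi} and \cite[Theorem~7.5]{Je2} this is stated for the body $\{x:\ x\cdot\xi\le h_K(\xi)+s\psi(\xi)\ \forall\xi\in\Sph\}$. The form above follows because $K_s$ lies between two dilates of that body with ratios $1+o(s)$.

\section{Rigidity for arbitrary and for smooth convex bodies}\label{sec:rigidity}

The following statement comprises Theorems 6, 8 and 9 of \cite{CF}.

\begin{theorem}\label{t:main}
Let $F$ be the torsional rigidity, the first Dirichlet eigenvalue or, if $n\ge3$, the Newtonian capacity. If the centroid of $K\in\Kn$ is the origin and $\tau_K=c\,\haus$ on $\Sph$ for some $c>0$, then $K$ is a ball.
\end{theorem}

We rely on these classical inequalities.

\begin{itemize}
\item[(i)] The inequalities of Saint-Venant, Faber--Krahn and Poincar\'e--Szeg\H{o} (see \cite{PS,FMP}): if $K\in\Kn$ and $|K|=\omega_n$, then
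\begin{equation}\label{f:iso}
\tor(K)\le\tor(B),\qquad\lambda_1(K)\ge\lambda_1(B),\qquad\capa(K)\ge\capa(B),
\end{equation}
and each of them is strict unless $K$ is a ball.

\smallskip
\item[(ii)] The Blaschke--Santal\'o inequality (see \cite{MP} or \cite[Section~10.5]{Schneider}): if $|K|=\omega_n$ and the centroid of $K$ is the origin, then the polar body has volume $|K^\circ|=\frac1n\int_{\Sph}h^{-n}\le\omega_n$. Since $t^{2/n}-1\le\frac2n(t-1)$ for $t>0$, this gives
\begin{equation}\label{f:BS}
\int_{\Sph}(h^{-2}-1)\le\frac2n\int_{\Sph}(h^{-n}-1)\le0 .
\end{equation}

\smallskip
\item[(iii)] For the eigenvalue only, the Brascamp--Lieb inequality \cite[Section~6]{BL}:
\begin{equation}\label{f:BL}
\lambda_1\big((1-s)K+sB\big)\le(1-s)\lambda_1(K)+s\lambda_1(B)\qquad\forall K\in\Kn,\ s\in[0,1].
\end{equation}
\end{itemize}

The main step assumes nothing about the centroid or about $\tau_K$.

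\begin{proposition}\label{p:key}
For each of the three energies, and every $K\in\Kn$ with $|K|=\omega_n$,
\begin{equation}\label{f:key}
\int_{\Sph}(h^{-2}-1)\,d\tau_K\ \ge\ |\alpha|\,\big|F(K)-F(B)\big| .
\end{equation}
\end{proposition}

\begin{proof}
Call $D$ the left-hand side. By \eqref{f:def} and \eqref{f:mass},
\[
D=\int_{\Sph}\Big(\frac1h-h\Big)d\mu_K=\int_{\partial K}\frac{|\nabla u|^2}{x\cdot\nu}-|\alpha|F(K).
\]

{\it -- Torsion.} By \eqref{f:flux},
\[
0\le\int_{\partial K}\frac{\big(|\nabla u|-\frac1n\,x\cdot\nu\big)^2}{x\cdot\nu}
=\int_{\partial K}\frac{|\nabla u|^2}{x\cdot\nu}-\frac{2\omega_n}{n}+\frac{\omega_n}{n}.
\]
In view of \eqref{f:ball}, this says that $D\ge(n+2)\big(\tor(B)-\tor(K)\big)$.

\smallskip
{\it -- Capacity.} Again by \eqref{f:flux},
\[
0\le\int_{\partial K}\frac{\big(|\nabla u|-(n-2)\,x\cdot\nu\big)^2}{x\cdot\nu}
=\int_{\partial K}\frac{|\nabla u|^2}{x\cdot\nu}-2(n-2)\capa(K)+n(n-2)^2\omega_n .
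\]
In view of \eqref{f:ball}, this says that $D\ge(n-2)\big(\capa(K)-\capa(B)\big)$.

\smallskip
{\it -- Eigenvalue.} We differentiate \eqref{f:BL} at $s=0^+$, using \eqref{f:hadamard} with $\psi=1-h$, and find
\begin{equation}\label{f:tangent}
\int_{\Sph}(1-h)\,d\mu_K\ge\lambda_1(K)-\lambda_1(B).
\end{equation}
Therefore
\[
D=\int_{\Sph}\frac{(1-h)^2}{h}\,d\mu_K+2\int_{\Sph}(1-h)\,d\mu_K\ge2\big(\lambda_1(K)-\lambda_1(B)\big).
\]

In each case the lower bound for $D$ is nonnegative by \eqref{f:iso}, so it equals the right-hand side of \eqref{f:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A dilation only changes the value of $c$, so we may assume $|K|=\omega_n$. By \eqref{f:key} and \eqref{f:BS},
\[
|\alpha|\,\big|F(K)-F(B)\big|\le c\int_{\Sph}(h^{-2}-1)\le0 .
\]
Hence $F(K)=F(B)$, and $K$ is a ball by (i).
\end{proof}

The symmetry results for overdetermined problems, Theorems 3, 4 and 5 of \cite{CF}, are a special case.

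\begin{corollary}
Let $K\in\Kn$ have a $C^2$ boundary with Gaussian curvature $G$, and let its centroid be the origin. If one of the three state functions satisfies $|\nabla u|^2\,x\cdot\nu=c\,G$ on $\partial K$ for some $c>0$, then $K$ is a ball.
\end{corollary}

\begin{proof}
The Gauss map is of class $C^1$ with Jacobian $G$. Every $\xi\in\Sph$ at which $h$ is differentiable, hence almost every $\xi$, has exactly one preimage. By the area formula,
$\int_{\Sph}\varphi\,d\tau_K=c\int_{\partial K}\varphi(\nu)\,G=c\int_{\Sph}\varphi$ for all $\varphi\in C(\Sph)$, and Theorem~\ref{t:main} applies.
\end{proof}

\section{Asymptotic shape of the variational flows}\label{sec:flow}

Let $F\in\{\tor,\lambda_1\}$ and $a>0$. The erosion law proposed in \cite{CF} for the support functions $h(t,\cdot)$ of a family of bodies $C(t)$ is
\begin{equation}\label{f:flow}
\partial_th(t,\xi)=-a\,F(C(t))\,\frac{G}{|\nabla u|^2}\qquad\text{on }(0,T)\times\Sph ,
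\end{equation}
where $G$ and $\nabla u$ are evaluated at the point of $\partial C(t)$ with normal $\xi$. By a \emph{solution} we mean a continuous family $C(t)\in\Kn$, $0\le t<T$, of bodies with $C^3$ boundary and $G>0$, for which $\partial_th$ is continuous and satisfies \eqref{f:flow}. If the solution is unique and $C(0)=-C(0)$, then $C(t)=-C(t)$ for all $t$, because $-C(t)$ is a solution too.

Let $\sigma$ be the uniform probability measure on $\Sph$, let $B_*$ be the ball centred at the origin with $F(B_*)=F(C(0))$, and set
\[
\gamma=\frac{a\,n\omega_n}{|\alpha|},\qquad K_t=e^{\gamma t}C(t),\qquad
\mathcal E(t)=\int_{\Sph}\log h_{K_t}\,d\sigma .
\]

\begin{theorem}\label{t:flow}
Every solution of \eqref{f:flow} has the following properties.
\begin{itemize}
\item[(a)] The bodies $C(t)$ strictly decrease, while $F(K_t)=F(B_*)$ and $|K_t|\ge|B_*|$.
\item[(b)] The entropy $\mathcal E$ is nonincreasing.
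\item[(c)] If the bodies are origin-symmetric, then $rB\subset K_t\subset RB$, where $r,R>0$ depend only on $F$ and $C(0)$.
\item[(d)] If moreover $T=+\infty$, then $K_t\to B_*$ in the Hausdorff metric as $t\to+\infty$.
\end{itemize}
\end{theorem}

The proofs of (b) and (c) follow \cite{Firey} and \cite{CF}. The direct computation in (a) and the formula for the entropy dissipation appear in \cite[Section~2.2]{CF2}. Proposition~\ref{p:key} enters in (d).

\begin{proof}
(a) Clearly $\partial_th<0$. The measure $\mu_{C(t)}$ has density $|\nabla u|^2/G$ with respect to $\haus$, so \eqref{f:flow} reads
\begin{equation}\label{f:flow2}
-\partial_th\;\mu_{C(t)}=\gamma\,|\alpha|\,F(C(t))\,\sigma .
\end{equation}
By \eqref{f:hadamard}, $\frac{d}{dt}F(C(t))=-\alpha\gamma F(C(t))$, so that $F(K_t)$ is constant. The volume bound is \eqref{f:iso} after scaling.

\smallskip
(b) Let $\rho_t$ be the density, with respect to $\sigma$, of the probability measure $\tau_{C(t)}/(|\alpha|F(C(t)))$. It does not change when $C(t)$ is dilated. By \eqref{f:flow2}, $\partial_t\log h_{K_t}=\gamma(1-1/\rho_t)$. Using $\int\rho_t\,d\sigma=1$ and the Cauchy--Schwarz inequality, we get
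\begin{equation}\label{f:diss}
-\mathcal E'(t)=\gamma\int_{\Sph}\frac{(\rho_t-1)^2}{\rho_t}\,d\sigma\ge\gamma\,\delta(t)^2,
\qquad\text{where }\ \delta(t):=\int_{\Sph}|\rho_t-1|\,d\sigma .
\end{equation}

\smallskip
(c) If $x\in K_t\setminus\{0\}$, then $h_{K_t}(\xi)\ge|x\cdot\xi|$ by symmetry, so $\log|x|+\int\log|\xi_1|\,d\sigma\le\mathcal E(0)$. The integral is finite, and this provides $R$. For each $\xi\in\Sph$, the body $K_t$ lies in a cylinder of radius $R$ and height $2h_{K_t}(\xi)$. Hence $2\omega_{n-1}R^{n-1}h_{K_t}(\xi)\ge|B_*|$, which provides $r$.

\smallskip
(d) Put $v(t)=|K_t|/|B_*|\ge1$, and let $L$ be the dilate of $K_t$ with volume $\omega_n$. Then $h_L\ge r/R$ and $F(B)/F(L)=v(t)^{\alpha/n}$. We apply \eqref{f:key} to $L$, divide by $|\alpha|F(L)$ and use \eqref{f:BS}:
\[
\big|1-v(t)^{\alpha/n}\big|\le\int_{\Sph}h_L^{-2}\rho_t\,d\sigma-1
\le\int_{\Sph}h_L^{-2}(\rho_t-1)\,d\sigma\le\frac{R^2}{r^2}\,\delta(t).
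\]
Since $\mathcal E\ge\log r$, it follows from \eqref{f:diss} that
\begin{equation}\label{f:finite}
\int_0^{+\infty}\big(1-v(t)^{\alpha/n}\big)^2\,dt<+\infty .
\end{equation}
Fix $\varepsilon>0$. The function $e^{-n\gamma t}v(t)=|C(t)|/|B_*|$ decreases. So, if $t>\varepsilon$ and $v(t)\ge e^{2n\gamma\varepsilon}$, then $v\ge e^{n\gamma\varepsilon}$ on all of $[t-\varepsilon,t]$. By \eqref{f:finite} this cannot happen for arbitrarily large $t$, and therefore $v(t)\to1$.

By (c) and Blaschke's selection theorem, the family $K_t$ is relatively compact in $\Kn$. Each of its limit points as $t\to+\infty$ is origin-symmetric and has the volume and the energy of $B_*$. By the equality case of \eqref{f:iso}, it is $B_*$.
\end{proof}

\begin{remark}\label{r:existence}
In \cite[Theorem~10]{CF}, the assertion $T=+\infty$ is inferred from the fact that the bodies do not degenerate in finite time, which is contained in (a). Continuing a smooth solution also requires regularity estimates (see \cite[Section~1.2]{CF2}). We do not prove such estimates, and so we assume $T=+\infty$ in (d). For torsion and smooth symmetric initial bodies with $G>0$, global existence and smooth exponential convergence are established in \cite{CF3}.
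\end{remark}

\section{Concluding remarks}\label{sec:final}

\begin{remark}
The equality cases of \eqref{f:iso} are convenient in the proof of Theorem~\ref{t:main}, but not necessary. That proof forces equality throughout \eqref{f:BS}, and it forces the square used in Proposition~\ref{p:key} to vanish. If $n\ge3$, equality in the first step of \eqref{f:BS} already gives $h\equiv1$. For the eigenvalue, the vanishing square gives $h=1$ $\mu_K$-a.e., hence everywhere, since $\mu_K=c\,h^{-1}\haus$. For torsion, it says that the harmonic function $q=u+|x|^2/(2n)$ has zero normal derivative a.e.\ on $\partial K$. Green's formula on $sK$, with $s\uparrow1$, then gives $\int_K|\nabla q|^2dx=0$, so $|x|$ is constant on $\partial K$.
\end{remark}

\begin{remark}
The argument is quantitative. Let $K\in\Kn$ have volume $\omega_n$ and centroid at the origin, and suppose only that $\tau_K\le(1+\varepsilon)\,\tau_K(\Sph)\,\sigma$. By \eqref{f:mass} and \eqref{f:BS}, the left-hand side of \eqref{f:key} is at most $\varepsilon|\alpha|F(K)$, so that
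\[
|F(K)-F(B)|\le\varepsilon\,F(K).
\]
Here and in Theorem~\ref{t:main}, the centroid is used only to ensure that $|K||K^\circ|\le\omega_n^2$. The argument does not settle the question, raised in \cite{CF}, of whether \eqref{f:main} holds with no condition on the position of the origin.
\end{remark}

\end{document}
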